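\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}\ \ignorespaces}
\newcommand{\pt}{\star}
\newcommand{\BP}{\mathrm{B}P}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\trunc}{\mathsf{trunc}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\defd}{:\equiv}

\title{Delooping presented groups with cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

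\begin{abstract}
  In homotopy type theory, a group presentation determines a higher inductive type: a groupoid with a base point, whose loops and 2-cells are freely attached according to the generators and the relations. Champin, Mimram and Oleon proved that the loop space of this type is the presented group, by reducing the question to the theorem of Licata and Finster on Eilenberg--MacLane spaces. We give a direct proof in a few lines. The canonical morphism from the group to the loop space is injective because Cayley's embedding factors through it. It is surjective because its image is a subset fixed by the generating loops, hence by all loops. The proof is constructive, applies to arbitrary types of generators and relations, and needs no auxiliary delooping, no decoding function and no van Kampen theorem. We also give a direct proof of the companion theorem on torsors for generated groups.
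\end{abstract}

\maketitle

\section*{Introduction}
Homotopy type theory~\cite{hottbook} treats a type as a space and an identity as a path. Higher inductive types make it possible to build a space by listing its cells, but the list does not immediately tell us what the paths of the space are. This article is concerned with the most basic instance of this problem, where the cells are read off a group presentation.

\paragraph{Delooping groups}
The loops at the base point of a groupoid form a group. A \emph{delooping} of a group~$G$ is a pointed connected groupoid for which this group is~$G$. Licata and Finster~\cite{lf} obtained one as a higher inductive type~$K(G,1)$, whose constructors record all the elements of~$G$ and all their products.

\paragraph{Higher inductive types for presented groups}
Champin, Mimram and Oleon~\cite{cmo,generated} showed that the generators and relations of a presentation~$P$ are enough: the corresponding type~$\BP$ deloops the group~$G$ presented by~$P$ (Theorem~\ref{presented} below). They define maps in both directions between $\BP$ and~$K(G,1)$, check by induction on each type that these are inverse, and conclude with the theorem of Licata and Finster, which is itself proved by the encode-decode method. Their construction of~$\BP$ also calls on W\"arn's theorem that a wedge of circles indexed by a set is a groupoid~\cite{warn}.

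There are other routes to such computations. The one in~\cite[Example~8.7.17]{hottbook} goes through the van Kampen theorem, see also~\cite{fs}. Veltri and van der Weide~\cite{vvdw} compute the paths of groupoid quotients by encode-decode, and then find fundamental groups by identifying biinitial algebras in groupoids. Kraus and von Raumer~\cite{kvr} establish an induction principle for paths in coequalizers, using an isomorphism of wild categories. Each of these first develops a general theorem which is then specialized. One can also run the argument of~\cite{lf} on~$\BP$ itself. This means defining a family of codes, defining a decoding function by induction (which involves computing transport in codes, in path types and in function types), and checking two composites.

\paragraph{A proof with cosets}
We show that the canonical morphism $h:G\to\Omega\BP$ is bijective through two independent observations, one for each elimination rule of~$\BP$.
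\begin{itemize}
\item By recursion, the action of~$G$ on itself factors through~$h$. This action is faithful, so $h$ is injective (Lemma~\ref{injective}).
\item By induction, a subgroup~$H$ of~$\Omega\BP$ containing the generating loops is fixed under transport along every loop~$p$. This transport sends~$H$ to the coset~$Hp$, so $p\in H$. Hence $h$ is surjective (Lemma~\ref{generation}).
\end{itemize}
The first observation is the encoding half of the argument of Licata and Finster. The second replaces the whole decoding half. It mentions neither the codes, nor the group~$G$, nor the relations, and its only transport computation is a single path induction. Neither observation requires an induction on words or any manipulation of 2-dimensional paths.

Detecting a subgroup as the stabilizer of its own coset is an old device: it underlies the usual proofs that epimorphisms of groups are surjective~\cite{linderholm,trimble}. The dictionary between families of sets, actions and subgroups is also well known in type theory~\cite{hh,bvdr}, and Lemma~\ref{generation} can be read as a propositional analogue of the principle of~\cite{kvr}. We use none of these results. Our contribution is to point out that the coset device, applied directly to the induction rule, suffices to prove the theorem.

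\paragraph{Torsors for generated groups}
A second theorem of~\cite{cmo} builds a delooping from a generating set alone, without higher inductive types other than truncation. We include a short proof (Theorem~\ref{generated}). Here the idea is the one of~\cite{cmo}, and we only remove the comparison with $G$-torsors and the induction on words.

\paragraph{Plan of the paper}
We fix notation for type theory (Section~\ref{hott}) and for groups (Section~\ref{delooping}). We then prove the theorem on presented groups (Section~\ref{hit}) and the one on generated groups (Section~\ref{torsors}), and close with some perspectives (Section~\ref{future}).

\section{Homotopy type theory}
\label{hott}
Our setting is that of~\cite{hottbook}: univalent universes, truncations, and higher inductive types whose computation rules on points are definitional. We assume neither excluded middle, nor choice, nor resizing.

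\paragraph{Paths}
We denote concatenation of paths by $p\cdot q$, inversion by $p^{-1}$, and the action of a function~$f$ on paths by~$\ap_f$; this action preserves concatenation. For a family~$F$ over~$A$, a path $p:a=b$ gives a transport map $p_*:F(a)\to F(b)$, and $(p\cdot q)_*=q_*\circ p_*$. Any section $s:(a:A)\to F(a)$ satisfies
\begin{equation}
  \label{apd}
  p_*(s(a))=s(b).
\end{equation}
All these facts are immediate by path induction~\cite[Sections~2.2 and~2.3]{hottbook}.

\paragraph{Homotopy levels}
A \emph{set} is a type whose identity types are propositions, and a \emph{groupoid} is a type whose identity types are sets. The type~$\Prop$ of propositions is a set and the type~$\Set$ of sets is a groupoid~\cite[Theorem~7.1.11]{hottbook}. Homotopy levels are stable under $\Sigma$ and~$\Pi$~\cite[Theorems~7.1.8 and~7.1.9]{hottbook}. An injective and surjective map between sets is an equivalence~\cite[Theorem~4.6.3]{hottbook}. Writing $\|A\|$ for propositional truncation, a type~$A$ with base point~$\pt$ is \emph{connected} when $\|\pt=a\|$ holds for all~$a:A$.

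\paragraph{Subsets}
The type of \emph{subsets} of~$A$ is $\Pow(A)\defd(A\to\Prop)$. It is a set, in the next universe. By univalence and function extensionality, subsets having the same elements are equal.

\section{Delooping groups}
\label{delooping}

\paragraph{Loop spaces}
For a pointed groupoid~$(A,a)$, concatenation makes the set $\Omega(A,a)\defd(a=a)$ into a group, which we also write~$\Omega A$. Every function $f$ between groupoids induces a group morphism $\ap_f:\Omega(A,a)\to\Omega(A',f(a))$. To say that $A$ is a \emph{delooping} of~$G$ is to say that it is connected and equipped with a group isomorphism between $G$ and~$\Omega A$.

\paragraph{Cayley's embedding}
Let $G$ be a group. By univalence, the loops of~$\Set$ at~$G$ correspond, through transport, to the bijections of~$G$. Let
\[
  \rho:G\to\Omega(\Set,G)
\]
send $g$ to the loop corresponding to $z\mapsto zg$. Transport along $\rho(g)\cdot\rho(g')$ is $z\mapsto zgg'$, so $\rho$ is a group morphism. Transport along $\rho(g)$ sends $1$ to~$g$, so $\rho$ is injective.

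\paragraph{Presentations of groups}
Let $X^*$ be the free group on a type~$X$. A map $\ell:X\to K$ into a group extends uniquely to a morphism $\ell^*:X^*\to K$. A \emph{presentation} $P=\langle X\mid R\rangle$ is given by types $X$ and~$R$, with two elements $u_r,v_r:X^*$ for each $r:R$. We do not need $X$ and~$R$ to be sets. We say that $\ell$ \emph{satisfies the relations} when $\ell^*(u_r)=\ell^*(v_r)$ for all~$r$.

The \emph{presented group}~$[P]$ is the set quotient of~$X^*$ by the congruence generated by the pairs~$(u_r,v_r)$, and $[x]$ denotes the class of a generator. We use only its universal property: morphisms $\varphi:[P]\to K$ correspond bijectively, by $\varphi\mapsto(x\mapsto\varphi[x])$, to maps $X\to K$ satisfying the relations. In particular, two morphisms out of~$[P]$ which agree on generators are equal.

\section{Delooping using higher inductive types}
\label{hit}
Throughout this section, $P=\langle X\mid R\rangle$ is a presentation and $G\defd[P]$.

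\paragraph{The type of a presentation}
Following~\cite[Section~5]{cmo}, the higher inductive type~$\BP$ has the constructors
\[
  \begin{array}{l@{\ :\ }l}
    \pt&\BP\\
    \gen&X\to(\pt=\pt)\\
    \rel&(r:R)\to\gen^*(u_r)=\gen^*(v_r)\\
    \trunc&\mathsf{isGroupoid}(\BP)
  \end{array}
\]
Thus $\BP$ is a pointed groupoid and $\gen$ satisfies the relations. Its eliminator specializes to the two following rules, in any universe.
\begin{itemize}
\item[(R)] For a pointed groupoid $(A,a)$ and a map $\ell:X\to\Omega A$ satisfying the relations, there is $f:\BP\to A$ with $f(\pt)\equiv a$ and $\ap_f(\gen\,x)=\ell(x)$ for all~$x$.
\item[(I)] For a family of sets~$F$ over~$\BP$ and $y:F(\pt)$ with $(\gen\,x)_*(y)=y$ for all~$x$, there is a section $s:(b:\BP)\to F(b)$ with $s(\pt)\equiv y$.
\end{itemize}
Rule~(I) has no clause for $\rel$ or $\trunc$, because these hold automatically in a family of sets. We use nothing else about~$\BP$. The occurrence of~$\gen^*$ in a constructor is discussed at the end of the section.

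\paragraph{The delooping theorem}
Since $\gen$ satisfies the relations, there is a unique group morphism
\[
  h:G\to\Omega\BP
  \qquad\text{with}\qquad
  h[x]=\gen\,x.
\]

\begin{lemma}
  \label{injective}
  The morphism $h$ is injective.
\end{lemma}
\begin{proof}
  As $\rho$ is a morphism, the map $x\mapsto\rho[x]$ satisfies the relations. Rule~(R) gives $C:\BP\to\Set$ with $C(\pt)\equiv G$ and $\ap_C(\gen\,x)=\rho[x]$. The morphisms $\ap_C\circ h$ and~$\rho$ agree on generators, so they are equal. Since $\rho$ is injective, so is~$h$.
\end{proof}

\begin{lemma}
  \label{generation}
  A subgroup $H$ of $\Omega\BP$ which contains every $\gen\,x$ contains every loop.
\end{lemma}
\begin{proof}
  Consider the family of sets $F(b)\defd\Pow(\pt=b)$, so that $H:F(\pt)$. For $p:\pt=b$, define the \emph{coset}
  \[
    Hp\defd\{\,q:\pt=b\mid q\cdot p^{-1}\in H\,\}:F(b).
  \]
  We have $H\refl=H$, and thus $p_*(H)=Hp$ by path induction. Since $H$ is a subgroup containing $\gen\,x$, we have $H(\gen\,x)=H$. By~(I), there is a section~$s$ of~$F$ with $s(\pt)\equiv H$. For any loop~$p$, equation~\eqref{apd} now gives $Hp=p_*(H)=H$. As $p\in Hp$, we obtain $p\in H$.
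\end{proof}

\begin{theorem}
  \label{presented}
  For every presentation~$P$, the type $\BP$ is a delooping of~$[P]$.
\end{theorem}
\begin{proof}
  The pointed groupoid $\BP$ is connected, by~(I) for the family of propositions $\|\pt=b\|$, where the condition on generators is automatic. The morphism~$h$ is injective by Lemma~\ref{injective}. Its image is a subgroup containing every $\gen\,x$, so $h$ is surjective by Lemma~\ref{generation}. It is therefore a group isomorphism.
\end{proof}

\begin{remark}
  The inverse of~$h$ is explicit. The map which sends a loop~$p$ to the transport of~$1$ along $\ap_C(p)$ is a left inverse of~$h$, because $\ap_C\circ h=\rho$, and hence is its inverse.
\end{remark}

\begin{example}
  Given a group~$K$, take its elements as generators and its multiplication table as relations. A map satisfies the relations exactly when it is a morphism, so the presented group is~$K$, and (R) and~(I) are elimination rules of~$K(K,1)$. The theorem of Licata and Finster that this type deloops~$K$ is thus a special case of the above proof.
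\end{example}

\begin{remark}
  Each of the two rules is needed. The unit type, with trivial generating loops, satisfies the relations and~(I), but $h$ is not injective for it when $G$ is nontrivial. The type $\BP\times S^1$, with the generating loops of the first factor, satisfies the relations and~(R), but $h$ misses the loop of the circle.
\end{remark}

\paragraph{Defining the type in two stages}
The map $\gen^*$ only makes sense once the loops are known to form a set. For this reason, $\BP$ is implemented in~\cite{cmo} by first forming a wedge of circles and then attaching the relations. For completeness, we check that this yields the rules we have used, and that W\"arn's theorem is not needed for it.

Let $W$ be the groupoid truncation of the type generated by a point and an $X$-indexed family of loops, as in~\cite{swan}, and write $w:X\to\Omega W$ for these loops. The eliminators of the wedge and of the truncation give (R) and~(I) for~$W$, with no relations. Now let $\BP$ be generated by
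\[
  i:W\to\BP,
  \qquad
  \rel:(r:R)\to\ap_i(w^*(u_r))=\ap_i(w^*(v_r)),
\]
and $\trunc$, and put $\pt\defd i(\pt)$ and $\gen\defd\ap_i\circ w$. For any map~$f_0$ from~$W$ to a groupoid, we have
\begin{equation}
  \label{natural}
  \ap_{f_0}\circ w^*=(\ap_{f_0}\circ w)^*
\end{equation}
since these morphisms agree on generators. Taking $f_0\defd i$ shows that $\gen$ satisfies the relations. For~(R), the map~$\ell$ first gives $f_0:W\to A$ with $\ap_{f_0}\circ w=\ell$. By~\eqref{natural}, the hypothesis $\ell^*(u_r)=\ell^*(v_r)$ is precisely the clause for~$\rel$, so $f_0$ extends along~$i$. For~(I), we first get a section of $F\circ i$ over~$W$. It extends along~$i$ because the clause for~$\rel$ is an equality between two paths in a set. In both cases the clause for $\trunc$ holds since the target consists of groupoids.

This verification uses only that $W$ is a groupoid with its two rules. It therefore applies unchanged to the variant of~\cite{cmo}, in which $W$ is the untruncated wedge and is a groupoid by~\cite{warn}.

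\section{Generated torsors}
\label{torsors}

\paragraph{Generated groups}
Let $G$ be any group and let $\gamma:X\to G$ \emph{generate}~$G$, meaning that $\gamma^*$ is surjective. A subgroup~$K$ containing every $\gamma(x)$ is then the whole of~$G$, since $\gamma^*$ factors through~$K$ by the universal property of~$X^*$.

\paragraph{Actions of generators}
As in~\cite[Section~4]{cmo}, consider the groupoid
\[
  \Set_X\defd\Sigma(A:\Set).(X\to A\to A)
\]
pointed by $P_X\defd(G,\lambda x.\lambda z.\gamma(x)z)$, and the component of its base point,
\[
  \Comp P_X\defd\Sigma(\alpha:\Set_X).\|P_X=\alpha\|.
\]

\begin{theorem}
  \label{generated}
  The type $\Comp P_X$ is a delooping of~$G$.
\end{theorem}
\begin{proof}
  Paths in $\Comp P_X$ are just paths between first components, the second ones being propositions. It is thus a pointed connected groupoid with the same group of loops as~$\Set_X$. By univalence and the description of paths in $\Sigma$-types and of transport in function types~\cite[Sections~2.7 and~2.9]{hottbook}, the first projection identifies this group with the subgroup of $\Omega(\Set,G)$ formed by the bijections~$f$ such that
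  \[
    f(\gamma(x)z)=\gamma(x)f(z)
    \qquad\text{for all $x:X$ and $z:G$.}
  \]
  It suffices to show that this subgroup is the image of the injective morphism~$\rho$. Right multiplications satisfy the condition by associativity. Conversely, suppose that $f$ satisfies it. The elements~$g$ whose left multiplication commutes with~$f$ form a subgroup of~$G$ containing every~$\gamma(x)$, which is therefore~$G$. Hence $f(g)=f(g1)=gf(1)$ for all~$g$, and $f$ corresponds to~$\rho(f(1))$.
\end{proof}

\section{Future works}
\label{future}
The proofs above have not been machine-checked, and it would be natural to add them to the Agda development accompanying~\cite{cmo}. Since Lemma~\ref{generation} relies on rule~(I) alone, it is available for any groupoid with that rule, whether or not a presentation of its loop group is known. We expect the same two lemmas to compute the paths of the type presented by a 2-polygraph with several 0-cells. Their extension to 2-groups is less clear, since subsets would have to be replaced by families of sets and coherence conditions would then appear.

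\end{document}
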